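# Travelling fronts in lateral-inhibition neural fields: sigmoids of every width, and the limits of uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyson proved that the neural field equation with a Mexican hat kernel has a travelling front when the width τ of the firing rate is below a kernel-dependent bound, and that the front is unique for sufficiently small τ. For symmetric sigmoids and exponential Mexican hats, we remove the restriction on the width in the existence theorem. For all bell-shaped Mexican hats, we prove existence and uniqueness on an explicit range independent of the kernel. We also show that under Dyson's general hypotheses both existence and uniqueness can fail, and we construct travelling waves with a disconnected superthreshold set.

## 1. Setting and results

A travelling wave $u=U(x+ct)$ of $u_t+u=K*S(u)$ joining 0 to 1 solves
$$cU'+U=K*S(U),\qquad U(-\infty)=0,\quad U(\infty)=1. \tag{1}$$

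The **kernel** $K$ is even, continuous and exponentially decaying, with $\int K=1$. It is positive on $[0,M)$ and negative on $(M,\infty)$. Put $\eta=\int_M^\infty|K|$.

A **rate** is a continuous nondecreasing function $S$ with $S=0$ on $(-\infty,a]$ and $S=1$ on $[b,\infty)$, where $0<a<b<1$. As in [6], we write $\theta=a$ and $\tau=b-a$. The mean threshold is $\bar\theta=\int u\,dS(u)$.

A rate is **symmetric** if $S(a+b-u)=1-S(u)$; then $\bar\theta=\theta+\tau/2$. It is a **symmetric sigmoid** if it is also convex on $(-\infty,\bar\theta]$.

A **front** is a $C^1$ solution of (1) with $U'>0$ wherever $a\le U\le b$. This is the class studied in [6]. We always translate so that $U^{-1}([a,b])=[0,L]$.

The reflection $U\mapsto1-U(-\cdot)$, $c\mapsto-c$, $S\mapsto1-S(1-\cdot)$ preserves fronts and symmetric sigmoids. So **we assume $\bar\theta\le\frac12$ throughout**. For symmetric rates this means $\tau\le1-2\theta$.

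### Previous results

For nonnegative kernels, existence and uniqueness are due to Ermentrout and McLeod [8] and Chen [3]. For Mexican hats with a Heaviside rate, they are due to Zhang [9] and Dyson [5]. Bakker and van den Berg [1] allow sign-changing kernels and obtain connections between constant states at a prescribed speed, but do not single out a connection between the two stable states.

The best results I know for the present problem are those of Dyson [6], for smooth symmetric rates:

* A front exists for $\tau\le\tau^*(\theta)$, a bound depending on $K$.
* The front is unique for sufficiently small $\tau$.

The definition of $\tau^*$ requires $\tau\le V(0)-V(-\sigma)$, where $V$ is the Heaviside front and $\sigma>0$ is a certain constant. Since $V(0)=\theta$ and $V\ge-\eta$,
$$\tau^*(\theta)\le\theta+\eta. \tag{2}$$
Dyson suspected that uniqueness holds in general. He also recorded as open, even for the Heaviside rate, whether waves with a disconnected superthreshold set exist.

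### New results

**Theorem 1 (every width).** Let $n\ge1$ and
$$K(x)=B_0e^{-\lambda_0|x|}-\sum_{j=1}^nB_je^{-\lambda_j|x|},\qquad B_j>0,\quad 0<\lambda_1<\dots<\lambda_n<\lambda_0,\quad \int K=1. \tag{3}$$
Then every symmetric sigmoid has a front, with no restriction on $\theta$, $\tau$ or the parameters of $K$.

More generally, a front exists for every rate such that
$$Q(u):=uS(u)-2\int_0^uS\ \ge0\quad\text{on }[a,b],\qquad Q(b)>0. \tag{Q}$$
On $[0,L]$ this front is log-concave and satisfies $U'/U\ge\lambda_0Q(b)/b$.

This covers the standard difference of exponentials and the Coombes–Schmidt rate used in [6]. For the kernel of Theorem 3 and $\theta=0.05$, (2) gives $\tau^*<0.095$, whereas Theorem 1 gives the whole range $\tau\le0.9$.

Call a front **short** if $\int_0^\infty e^{-s}K(z-cs)\,ds>0$ for $|z|<L$. The fronts constructed in [6] are short, by [6, Corollary 4.1].

**Theorem 2 (uniqueness).** Let $S$ be any rate.

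1. If $K$ is nonincreasing on $[0,M]$ and $\tau\le\bar\theta$, there is exactly one front.
2. For every kernel there is at most one short front.

Part 1 includes differences of Gaussians. For symmetric rates its condition is $\tau\le2\theta$, so it covers every admissible $\tau$ when $\theta\ge\frac14$. The constant $\frac14$ is sharp (end of §5). Part 2 shows that Dyson's fronts are independent of the continuation path on his entire range $\tau\le\tau^*$.

**Theorem 3 (counterexamples).** Let $K(x)=\frac95e^{-2|x|}-\frac25e^{-|x|}$. Consider $C^\infty$ symmetric rates with $S'>0$ on $(a,b)$, exactly three fixed points, and $\tau<1-2\theta$.

1. Some such rate has no front.
2. Some such rate has two fronts with different speeds.
3. For the Heaviside rate $H(u-\theta)$ and every $\theta<\frac12$ close to $\frac12$, (1) has a solution with $c>0$ for which $\{U>\theta\}$ has two components.

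Thus Theorem 1 needs a shape condition on $S$, and uniqueness is false under the hypotheses of [6]. We do not prove stability, or uniqueness for sigmoids of every width.

The main new ingredient is Lemma 8, which shows that log-concavity cannot be lost along a branch of solutions. Continuation from the Heaviside rate follows [6], and superposing Heaviside profiles follows [4]. The uniqueness proof is a form of the sliding method [2].

## 2. Preliminaries

For $c\in\mathbb R$ and bounded continuous $h$, the unique bounded solution of $cu'+u=h$ is
$$A_ch(z)=\int_0^\infty e^{-s}h(z-cs)\,ds.$$
Put
$$W(x)=\int_{-\infty}^xK,\qquad V_c=A_cW,\qquad G_c=V_c'=A_cK.$$
Then $W(x)+W(-x)=1$ and $cG_c=W-V_c$. Both $W$ and $V_c$ take values in $[-\eta,1+\eta]$.

For a probability measure $\nu$ on $[0,L]$ with distribution function $f$, write
$$\Phi=K*f=W*\nu,\qquad U=A_c\Phi=V_c*\nu .$$
Call $(c,L,\nu)$ a **layer solution** if
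$$U(0)=a,\qquad U(L)=b,\qquad U'>0\ \text{ and }\ f=S(U)\ \text{ on }[0,L].$$
Fronts are exactly the layer solutions with $U<a$ on $(-\infty,0)$ and $U>b$ on $(L,\infty)$.

The symmetry of $W$ gives $\int\Phi\,d\nu=\frac12$. Layer solutions therefore satisfy the speed identity of [8],
$$c\int U'\,d\nu=\tfrac12-\bar\theta. \tag{4}$$
Thus $c\ge0$. For $c>0$ we have $a=U(0)\le c^{-1}\int_{-\infty}^0|W|$, so
$$0\le c\le c_{\max}:=a^{-1}\int_{-\infty}^0|W|. \tag{5}$$

**Lemma 4.** Let $c\ge0$.

(a) There is $\sigma_c\in(0,M]$, nonincreasing in $c$, such that $G_c<0$ on $(-\infty,-\sigma_c)$ and $G_c>0$ on $(-\sigma_c,M)$.

(b) If $0\le V_c(x)\le1$, then $G_c(x)>0$, and $V_c(y)-V_c(x)$ has the sign of $y-x$ for every real $y$.

(c) If $L\ge0$ and $V_c(-L)\ge0$, then $L<\sigma_c$ and $0\le V_c\le1$ on $[-L,L]$.

*Proof.* Take $\sigma_0=M$. For $c>0$, the function
$$ce^{x/c}G_c(x)=\int_{-\infty}^xe^{y/c}K(y)\,dy$$
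decreases on $(-\infty,-M]$, increases on $[-M,M]$, and then decreases. At $x=0$ it exceeds $e^{-M/c}/2$. So $G_c$ has sign pattern $(-,+)$ or $(-,+,-)$, and its first zero defines $-\sigma_c$.

For $0<c'<c$ and $0\le x<M$, the single sign change of $K$ on $[0,\infty)$ gives
$$c'G_{c'}(-x)=\int_0^\infty e^{-y/c'}K(x+y)\,dy\ \ge\ e^{-(M-x)(1/c'-1/c)}\,cG_c(-x).$$
Hence $\sigma_{c'}\ge\sigma_c$, which proves (a).

The function $V_c$ is negative on its initial closed interval of decrease. It exceeds 1 on its final one, if there is one. This gives (b).

In (c), part (b) gives $L<\sigma_c$ and $W(-L)=V_c(-L)+cG_c(-L)\ge0$. So $W(L)\le1$. Then $W\le1$ on $(-\infty,L]$, and $V_c(L)\le1$. ∎

The next lemma appears for Heaviside fronts in [7, §3.1].

**Lemma 5.** Let $c,c'\ge0$ and $U=A_c\Phi$. Suppose $U'(z)>0$ and $U<U(z)$ on $(-\infty,z)$. Then $A_{c'}\Phi(z)-U(z)$ has the sign of $c-c'$, and $\partial_cA_c\Phi(z)<0$.

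*Proof.* Applying $A_{c'}$ to $\Phi=U+cU'$ gives $A_{c'}\Phi-U=(c-c')A_{c'}U'$. The number $A_{c'}U'(z)$ is positive: it equals $U'(z)$ if $c'=0$, and $(U(z)-A_{c'}U(z))/c'$ otherwise. Dividing by $c'-c$ and letting $c'\to c$ gives the last claim. ∎

## 3. A continuation lemma

For $0<t\le1$ let $S_t(u)=S(a+(u-a)/t)$. This rate has thresholds $a$ and $a+t\tau$, and mean threshold $\bar\theta_t=(1-t)a+t\bar\theta\le\frac12$.

For $t\in[0,1]$ and positive $p\in C[0,1]$, put
$$L=\frac{t\tau}{\int_0^1p},\qquad F(x)=S\Big(a+\tau\,\frac{\int_0^xp}{\int_0^1p}\Big).$$
Let $\mathcal Z$ be the set of $(t,p,c)$, with $p>0$ and $c\in\mathbb R$, that solve
$$p(x)=\int_0^1G_c(L(x-y))\,dF(y),\qquad a=\int_0^1V_c(-Ly)\,dF(y). \tag{6}$$

For $t>0$, let $\nu$ be the image of $dF$ under $x\mapsto Lx$. Then (6) says $U'(Lx)=p(x)$ and $U(0)=a$. It follows that $U(L)=a+t\tau$ and $S_t(U(Lx))=F(x)$. So we have a layer solution for $S_t$.

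For $t=0$, (6) reads $p=G_c(0)$ and $V_c(0)=a$. Note that $a<\bar\theta\le\frac12$. We have $V_0(0)=\frac12$ and $V_c(0)\to0$ as $c\to\infty$. By Lemmas 4(b) and 5 there is exactly one root $c\ge0$, and $\partial_cV_c(0)<0$ there. Lemma 5 also gives $V_{-c}(0)=1-V_c(0)>\frac12$ for $c>0$. So $\mathcal Z$ has exactly one point $P_0$ with $t=0$.

**Lemma 6.** Let $\mathcal G\ni P_0$ be a closed subset of $\mathcal Z$ on which $p\ge\delta>0$. Suppose every point of $\mathcal G$ with $t<1$ is interior to $\mathcal G$ relative to $\mathcal Z$. Then $\mathcal G$ contains a point with $t=1$.

*Proof.* Write (6) as $(p,c)=\mathcal T_t(p,c)$, where the second component of $\mathcal T_t$ is $c-a+\int V_c(-Ly)\,dF(y)$. The map $\mathcal T$ is continuous. It is compact on the sets $\{p\ge\delta/2,\ |c|\le R\}$, because the $G_c$ are uniformly bounded and equicontinuous. With (5), this shows that $\mathcal G$ is compact.

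Fix $t_1<1$. The set $\mathcal G\cap\{t\le t_1\}$ is compact and relatively open in $\mathcal Z\cap\{t\le t_1\}$. So it has a bounded neighbourhood in $[0,t_1]\times C[0,1]\times\mathbb R$ whose closure contains no other solutions.

At $t=0$,
$$(I-\mathcal T_0)(p,c)=(p-G_c(0),\ a-V_c(0)).$$
Its derivative at $P_0$ is triangular and invertible, so the Leray–Schauder degree is nonzero. By homotopy invariance, $\mathcal G$ has a point with $t=t_1$. Let $t_1\to1$ and use compactness. ∎

## 4. Proof of Theorem 1

Let $K$ be as in (3). On $[0,\infty)$, the function $e^{\lambda_0x}K(x)$ decreases strictly to $-\infty$. Since $\int K=1$, $K$ is a kernel in our sense, and $\gamma:=-2K'(0+)>0$.

### Tails

Let $\nu$ be a probability measure on $[0,L]$ and let $c\ge0$. For $z\le0$, each of $\Phi$ and $U$ has the form $\alpha_0e^{\lambda_0z}-\sum\alpha_je^{\lambda_jz}$ with positive coefficients. For $z\ge L$, each of $1-\Phi$ and $\Phi'$ has the form $\beta_0e^{-\lambda_0z}-\sum\beta_je^{-\lambda_jz}$ with positive coefficients. Therefore:

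* **(T1)** On $(-\infty,0]$, the functions $e^{-\lambda_0z}\Phi$ and $e^{-\lambda_0z}U$ have positive first and negative second derivative. They tend to $-\infty$ as $z\to-\infty$.
* **(T2)** On $[L,\infty)$, the functions $e^{\lambda_0z}(1-\Phi)$ and $e^{\lambda_0z}\Phi'$ have negative derivative. They tend to $-\infty$ as $z\to\infty$.

It follows that **every layer solution is a front**. Indeed, (T1) gives $U<a$ on $(-\infty,0)$. Since $\Phi(L)=b+cU'(L)\ge b$, (T2) gives $\Phi>b$ on $(L,\infty)$. Then $cU'+U=\Phi$ gives $U>b$ there.

### An identity

For a layer solution, $\nu$ has no atoms, so $\Phi\in C^2$. Define
$$N(z)=2\int_{-\infty}^z\Phi\,d\nu-f(z)\Phi(z).$$

**Lemma 7.** There are constants $\rho_j,\mu_j>0$, depending only on $K$, such that
$$\gamma^{-1}(\Phi'^2-\Phi\Phi'')=N+\sum_{j=1}^n\rho_j\Big[\tfrac14\Phi^2-\big(\Psi_j^+-\tfrac12\Phi\big)\big(\Psi_j^--\tfrac12\Phi\big)\Big], \tag{7}$$
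where $\Psi_j^\pm(z)=\mu_j\int_0^\infty e^{-\mu_jy}\,\Phi(z\pm y)\,dy$.

*Proof.* We have $\hat K(\xi)=R(-\xi^2)$, where
$$R(s)=\frac{2\lambda_0B_0}{\lambda_0^2-s}-\sum_{j=1}^n\frac{2\lambda_jB_j}{\lambda_j^2-s}.$$
The function $R$ runs from 1 to $-\infty$ on $(0,\lambda_1^2)$. It runs from $+\infty$ to $-\infty$ on each $(\lambda_{j-1}^2,\lambda_j^2)$ with $2\le j\le n$. Its numerator has degree at most $n$. So it has exactly one zero $\mu_j^2$ in each of these intervals and no others, and $R'(\mu_j^2)<0$.

Also $R(s)\sim-\gamma/s$ at infinity. Partial fractions give
$$\frac1{R(s)}=-\frac s\gamma+C+\sum_j\frac{\rho_j\mu_j^2}{\mu_j^2-s},\qquad \rho_j\mu_j^2=-\frac1{R'(\mu_j^2)}>0.$$
Put $s=-\xi^2$, multiply by $\hat K$, invert the Fourier transform, and convolve with $f$. This yields
$$f=-\gamma^{-1}\Phi''+C\Phi+\sum_j\rho_j\Psi_j,\qquad \Psi_j=\tfrac12(\Psi_j^++\Psi_j^-).$$

Insert this into $N=f\Phi-2\int_{-\infty}^zf\Phi'$. The first term contributes $\gamma^{-1}(\Phi'^2-\Phi\Phi'')$, and the second contributes zero.

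From $(\Psi_j^\pm)'=\pm\mu_j(\Psi_j^\pm-\Phi)$ we get $(\Psi_j^+\Psi_j^-)'=2\Phi\Psi_j'$. So $\Psi_j$ contributes $\Psi_j^+\Psi_j^--\Phi\Psi_j$, which is minus the bracket in (7). ∎

### Log-concavity cannot be lost

**Lemma 8.** Consider a layer solution for a rate satisfying (Q). Suppose that
$$\Phi'\ge0\quad\text{and}\quad\Phi'^2-\Phi\Phi''\ge0\qquad\text{on }[0,L]. \tag{8}$$
Then both inequalities are strict on $[0,L]$. Moreover, $U$ is log-concave there and $U'/U\ge\lambda_0Q(b)/b$.

*Proof.* On $[0,L]$ we have $\Phi=U+cU'\ge a>0$. Put $k=\Phi'/\Phi$, which is nonnegative and nonincreasing there.

*Step 1: a global bound.* By (T1), there is $z_-<0$ such that $\Phi<0$ on $(-\infty,z_-)$, while $\Phi$ is positive, increasing and log-concave on $(z_-,0]$. By (T2), there is $z_+\ge L$ such that $\Phi$ is nondecreasing and concave on $[L,z_+]$, and decreases to 1 on $[z_+,\infty)$.

So $\log\Phi$ is concave on $(z_-,z_+]$. Together with the behaviour outside this interval, this gives
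$$\Phi(x)\le\Phi(z)\,e^{k(z)(x-z)}\qquad(z\in[0,L],\ x\in\mathbb R). \tag{9}$$
The inequality is strict for $x\le z_-$.

*Step 2: $\Phi/U$ is nonincreasing on $[0,L]$.* Applying $A_c$ to (9) gives $U\le\Phi/(1+ck)$. Since $cU'=\Phi-U$,
$$U'/U\ge k. \tag{10}$$
For $c=0$ this holds because $U=\Phi$. The claim follows. For $c>0$ we have $cU'/U=\Phi/U-1$, so $U$ is log-concave on $[0,L]$ in both cases.

*Step 3: the sign of $N$.* By Step 2 and $f=S(U)$, for $z\in[0,L]$,
$$N(z)\ge\frac{\Phi(z)}{U(z)}\Big(2\int_0^zU\,d\nu-f(z)U(z)\Big)=\frac{\Phi(z)}{U(z)}\,Q(U(z))\ge0 .$$
At $z=L$ this reads
$$1-\Phi(L)\ge\Phi(L)\,Q(b)/b>0.$$
By (T2), $\Phi'(L)>\lambda_0(1-\Phi(L))$. Hence $k\ge k(L)>\lambda_0Q(b)/b$ on $[0,L]$. This proves $\Phi'>0$ and, with (10), the bound on $U'/U$.

*Step 4: the brackets in (7) are positive.* Fix $z\in[0,L]$ and drop the index $j$. Since $\Phi(L)<1$, Step 1 shows that $\Phi(x)\ge\Phi(z)$ for all $x\ge z$. Thus $\Psi^+\ge\Phi$ at $z$.

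If $\Psi^-\le\Phi/2$, the bracket is therefore positive. Otherwise (9) gives
$$\frac\Phi2<\Psi^-<\frac{\mu}{\mu+k}\,\Phi .$$
In particular $k<\mu$, and (9) also gives $\Psi^+\le\mu\Phi/(\mu-k)$. Then
$$\big(\Psi^+-\tfrac12\Phi\big)\big(\Psi^--\tfrac12\Phi\big)<\frac\Phi2\,\frac{\mu+k}{\mu-k}\cdot\frac\Phi2\,\frac{\mu-k}{\mu+k}=\frac{\Phi^2}4 .$$
Now (7) and $N\ge0$ give $\Phi'^2-\Phi\Phi''>0$. ∎

### Completion of the proof

Let $S$ satisfy (Q). The function $Q_t$ belonging to $S_t$ satisfies
$$Q_t(a+t(u-a))=tQ(u)+(1-t)aS(u).$$
So every $S_t$ satisfies (Q), and $Q_t(a+t\tau)\ge\min(a,Q(b))$.

Write $K'=K_1-\frac\gamma2\operatorname{sgn}$, with $K_1$ continuous and $K_1(0)=0$. For $x\in[0,1]$,
$$\Phi(Lx)=\int W(L(x-y))\,dF(y),\qquad \Phi'(Lx)=\int K(L(x-y))\,dF(y),$$
$$\Phi''(Lx)=\int K_1(L(x-y))\,dF(y)-\gamma\big(F(x)-\tfrac12\big).$$
The right sides are continuous maps $\mathcal Z\to C[0,1]$, including at $t=0$. Let $\mathcal G$ be the closed subset of $\mathcal Z$ on which they satisfy (8).

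At $P_0$ the three expressions equal $\frac12$, $K(0)$ and $-\gamma(F-\frac12)$. Apply (T1) with $\nu=\delta_0$. It gives $(\log W)''(0-)<0$, that is, $K(0)^2>\gamma/4$. So (8) is strict at $P_0$.

By Lemma 8, (8) is strict at all other points of $\mathcal G$ as well. Hence $\mathcal G$ is open in $\mathcal Z$. Lemma 8 also gives $p\ge a\lambda_0\min(a,Q(b))/b$ on $\mathcal G\setminus\{P_0\}$. Lemma 6 now yields a layer solution for $S$ satisfying (8). It is a front with the stated properties.

It remains to check (Q) for a symmetric sigmoid. On $[0,\bar\theta]$, convexity and $S(0)=0$ give $\int_0^uS\le uS(u)/2$, so $Q\ge0$ there.

Put $h(u)=S(u)-u/(2\bar\theta)$. This function is nonpositive on $[0,\bar\theta]$ and odd about $\bar\theta$. So for $\bar\theta\le u\le2\bar\theta$ we have $h(u)\ge0$ and $\int_0^uh\le0$. Hence $Q(u)=uh(u)-2\int_0^uh\ge0$. Finally, $Q(b)=2\bar\theta-b=a>0$. ∎

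## 5. Proof of Theorem 2

### Existence in part 1

**Lemma 9.** Let $K$ be nonincreasing on $[0,M]$. If a layer solution has $V_c(-L)=0$, then its rate satisfies $\bar\theta\le\tau$.

*Proof.* Drop the subscript $c$. We first show that
$$G(x')\ge G(-x)\qquad\text{for }|x'|\le x\le M. \tag{11}$$
This is clear for $c=0$. For $c>0$, we have $G(-x)=\int_0^\infty e^{-s}K(x+cs)\,ds\le K(x)$. Since $cG'+G=K$, the value $G(x')$ is an average of $G(-x)$ and values of $K$ on $[-x,x']$. Those values are at least $K(x)$, which proves (11). In particular, $G$ is nondecreasing on $[-M,0]$.

By Lemma 4(c), $L<M$. For $0\le y\le x\le L$, (11) gives
$$V(L-y)-V(x-y)=\int_x^LG(r-y)\,dr\ge\int_x^LG(-r)\,dr=V(-x). \tag{12}$$
The case $y=x$ is $V(L-x)-V(0)\ge V(-x)$. Monotonicity of $G$ gives $V(0)-V(y-x)\ge V(-y)-V(-x)$. Adding these two inequalities to (12), we obtain
$$V(x-y)+V(y-x)\le[V(L-x)-V(-x)]+[V(L-y)-V(-y)].$$
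This is symmetric in $x$ and $y$. Integrating against $\nu\otimes\nu$ gives $\int U\,d\nu\le U(L)-U(0)$, which is the claim. ∎

Suppose $\tau\le\bar\theta$. Let $\mathcal G$ be the closed subset of $\mathcal Z$ where $V_c(-L)\ge0$. This inequality is strict at $P_0$. For $0<t<1$ we have $t\tau\le t\bar\theta<\bar\theta_t$, so it is strict there too, by Lemma 9.

By (6) and Lemma 4, on $\mathcal G$ the function $p$ is bounded below by the minimum of $G_c(x)$ over the compact set
$$\{(c,x):0\le c\le c_{\max},\ |x|\le M,\ 0\le V_c(x)\le1\},$$
and this minimum is positive. Lemma 6 gives a layer solution for $S$ with $V_c(-L)\geq 0$. By Lemma 4(c),
$$0\le V_c\le1\quad\text{on }[-L,L]. \tag{13}$$

For $y\in[0,L]$, Lemma 4(b) gives $V_c(z-y)<V_c(-y)$ if $z<0$, and $V_c(z-y)>V_c(L-y)$ if $z>L$. Integrating against $\nu$ shows that this solution is a front.

### Uniqueness

Let $(U_i,c_i)$, $i=1,2$, be fronts, and let $Z_i:[a,b]\to[0,L_i]$ be the inverse of $U_i$. Then
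$$U_i(z)=\int V_{c_i}(z-Z_i(u))\,dS(u).$$

For part 1, let the first front satisfy (13) and let the second be arbitrary. Suppose $c_1\le c_2$. Choose $u_0$ minimizing $Z_2-Z_1$, and put $x_i(u)=Z_i(u_0)-Z_i(u)$. Then $x_2\le x_1$ and $|x_i|\le L_i$. Lemmas 4(b) and 5 give
$$u_0=\int V_{c_1}(x_1)\,dS\ \ge\ \int V_{c_1}(x_2)\,dS=(A_{c_1}\Phi_2)(Z_2(u_0))\ \ge\ u_0. \tag{14}$$
Equality in the second inequality forces $c_1=c_2$. Equality in the first forces $x_1=x_2$ almost everywhere for $dS$. So $\nu_2$ is a translate of $\nu_1$, and the fronts coincide. If $c_1\ge c_2$, maximize $Z_2-Z_1$ instead; both inequalities in (14) reverse.

For part 2, label two short fronts so that $c_1\le c_2$. Then $L_i\le\sigma_{c_i}\le\sigma_{c_1}$. So $x_1$ and $x_2$ take values in $[-\sigma_{c_1},\sigma_{c_1}]$, where $V_{c_1}$ is strictly increasing. Thus (14) and its equality case apply again. ∎

### Sharpness of $\frac14$

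Let $\theta<\frac14$ and $\tau=1-2\theta$. Take any kernel with $\eta<\frac12-2\theta$. By (4), a front for a symmetric rate has $c=0$. If $U(z_0)=\frac12$, then $f(z_0)=\frac12$, and
$$\int_a^{1/2}u\,dS=\int_0^{z_0}\Phi\,d\nu=\frac18+\iint_{x\le z_0<y}W(x-y)\,d\nu(x)\,d\nu(y)\ge\frac18-\frac\eta4>\frac\theta2 .$$
The left side tends to $\theta/2$ as $dS$ concentrates at $a$ and $b$. So sufficiently concentrated symmetric rates have no front.

## 6. Proof of Theorem 3

The kernel has the form (3), with $\lambda_0=2$ and $\eta=2/45$. So every layer solution is a front. We have
$$|cG_c|\le1+2\eta<1.1,\qquad V_c(-\ell)=\frac{9e^{-2\ell}}{10(1+2c)}-\frac{2e^{-\ell}}{5(1+c)}\quad(c,\ell\ge0). \tag{15}$$
In particular $V_c(0)>0$.

### The rates

Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,1)$, and $\chi(1-x)=1-\chi(x)$. For $0<a<b<\frac12$ and small $\varepsilon>0$, put
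$$S_\varepsilon(u)=\frac{1-\varepsilon}2\Big[\chi\Big(\frac{u-a}\varepsilon\Big)+\chi\Big(1+\frac{u-b}\varepsilon\Big)\Big]+\varepsilon\chi\Big(\frac{u-a}\tau\Big).$$
This rate is smooth and symmetric, and $S_\varepsilon'>0$ on $(a,b)$.

We have $S_\varepsilon(u)<u$ on $(0,a]$ and $S_\varepsilon(u)>u$ on $[a+\varepsilon,1)$. At any fixed point in between, $\chi((u-a)/\varepsilon)=2a+O(\varepsilon)$, so $S_\varepsilon'>1$ there for small $\varepsilon$. Hence there are exactly three fixed points.

The limiting two-step problem is described, for $c,\ell>0$, by
$$U_{c,\ell}(z)=\tfrac12\big(V_c(z)+V_c(z-\ell)\big),\qquad \Lambda(c,\ell)=\big(U_{c,\ell}(0),\,U_{c,\ell}(\ell)\big).$$
With $x=e^{-\ell}$, (15) gives
$$\Lambda_1=\frac{(9x^2-4x+5)+c\,(9x^2-8x+1)}{20(1+c)(1+2c)},\qquad|\Lambda_2-\Lambda_1|\le\frac{1.1\,\ell}c. \tag{16}$$

### Part 1: nonexistence

Take $b=0.49$ and fix $a\in(0,b)$. Suppose $S_\varepsilon$ has a front along a sequence $\varepsilon\to0$.

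Since $|U'|\le\|K\|_\infty$, (4) and (5) keep $c$ in a compact subset of $(0,\infty)$, and $L\ge\tau/\|K\|_\infty$. Since $K$ is Lipschitz, $\Phi'$, $U'$ and $U''=(\Phi'-U')/c$ are uniformly Lipschitz.

By (T1), $U'(0)\ge2a$. We claim that $U'(L)$ is also bounded away from zero. If $U'(L)\to0$, then $\Phi(L)\to b$, and (T2) gives
$$cU''(L)\ge2(1-\Phi(L))-U'(L)\to2(1-b)>0.$$
Then $U'$ would be negative at a small fixed distance to the left of $L$, a contradiction.

So the sets $\{a\le U\le a+\varepsilon\}$ and $\{b-\varepsilon\le U\le b\}$ have length $O(\varepsilon)$. Each has $\nu$-mass at least $(1-\varepsilon)/2$. Therefore $U-U_{c,L}\to0$ uniformly, together with its derivative.

The lengths $L$ stay bounded, since otherwise a limit would give $b=\frac12(1+V_c(0))>\frac12$. A subsequence therefore yields $c,\ell>0$ with
$$\Lambda(c,\ell)=(a,b),\qquad U_{c,\ell}'\ge0\ \text{ on }[0,\ell]. \tag{17}$$

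We show that (17) is impossible for small $a$. Suppose it holds along a sequence $a\to0$.

If $c$ has a bounded subsequence, the numerator in (16) vanishes at a limit point $(c,x)$. Since $9x^2-4x+5\ge\frac{41}9$ and $9x^2-8x+1\ge-\frac79$, this forces $c>5$. It also forces $9x^2-8x+1<0$, so $x>\frac18$. Then (16) gives $b\le1.1\ln8/5<0.49$, a contradiction.

Hence $c\to\infty$, and $\ell\to\infty$ by (16). By (15), $U_{c,\ell}(\ell-M)\to b$. So
$$cU_{c,\ell}'(\ell-M)=\tfrac12\big(W(\ell-M)+W(-M)\big)-U_{c,\ell}(\ell-M)\ \longrightarrow\ \tfrac{43}{90}-0.49<0.$$
This contradicts (17). Thus, for small $a$ and then small $\varepsilon$, the rate $S_\varepsilon$ has no front.

### Part 2: nonuniqueness

Call $(c,\ell)$ **regular** if $U_{c,\ell}'>0$ on $[0,\ell]$ and $D\Lambda(c,\ell)$ is invertible.

**Lemma 10.** Let $(c_*,\ell_*)$ be regular, with $\Lambda(c_*,\ell_*)=(a,b)$ and $0<a<b<\frac12$. Given any neighbourhood of $(c_*,\ell_*)$, for all small $\varepsilon$ the rate $S_\varepsilon$ has a front with $(c,L)$ in that neighbourhood.

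*Proof.* Put $J=D\Lambda(c_*,\ell_*)$. Choose a small closed ball $B$ of regular points, centred at $(c_*,\ell_*)$, which $y\mapsto y-J^{-1}(\Lambda(y)-(a,b))$ maps into its interior.

Let $\mathcal P_\delta$ be the set of probability measures on $[0,1]$ giving mass at least $\frac12-\delta$ to each of $[0,\delta]$ and $[1-\delta,1]$. It is convex and weakly compact. For $(c,\ell,\pi)\in B\times\mathcal P_\delta$, put $U(z)=\int V_c(z-\ell y)\,d\pi(y)$. Map $(c,\ell)$ to
$$(c,\ell)-J^{-1}\big(U(0)-a,\ U(\ell)-b\big),$$
and map $\pi$ to the measure with distribution function
$$x\mapsto S_\varepsilon\Big(a+\tau\,\frac{U(\ell x)-U(0)}{U(\ell)-U(0)}\Big).$$

For small $\delta$, $U$ is uniformly $C^1$-close to $U_{c,\ell}$. So the first image lies in $B$, and $U'$ has a uniform positive lower bound on $[0,\ell]$. For all small $\varepsilon$, the second image then lies in $\mathcal P_\delta$. The map is continuous, so the Schauder–Tychonoff theorem gives a fixed point. This is a layer solution, and hence a front. ∎

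It remains to find two regular points with different speeds and the same image. Note that
$$2\det D\Lambda=G_c(\ell)\,\partial_c\Lambda_1+G_c(-\ell)\,\partial_c\Lambda_2. \tag{18}$$

*The first point.* At $(c,\ell)=(7,\ln2)$, (16) gives $\Lambda_1=0$, and (15) gives $G_c(-\ell)=\frac1{200}>0$. So $G_c>0$ on $[-\ell,\ell]$, and $U_{c,\ell}'>0$ on $[0,\ell]$.

By (T1), $U_{c,\ell}<0$ on $(-\infty,0)$. Lemma 5 then makes both $\partial_c\Lambda_i$ negative, so the point is regular by (18).

Put $b=\Lambda_2(7,\ln2)$. It is positive, and less than $0.11$ by (16). By the inverse function theorem, for every small $a>0$ there is a regular point near $(7,\ln2)$ with image $(a,b)$.

*The second point.* For large $c$, Lemma 4(b) gives a unique $\ell(c)>0$, continuous in $c$, with $V_c(\ell)=2b-V_c(0)$. This says $\Lambda_2=b$. By (16), $\ell(c)\ge bc/2$ for large $c$. So at $(c,\ell(c))$,
$$\Lambda_1\sim\frac1{40c},\qquad\partial_c\Lambda_1\sim-\frac1{40c^2}.$$

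For $z\in[0,\ell]$ and large $c$, the identity $cG_c=W-V_c$ gives
$$cG_c(z)\ge\tfrac12-2b>\tfrac14,\qquad cG_c(z-\ell)\ge-\eta-V_c(0)>-\tfrac18 .$$
Hence $U_{c,\ell}'>0$ on $[0,\ell]$.

The first term in (18) is at most $-C/c^3$ for some $C>0$. The second is $O(e^{-bc/2})$, since $\partial_c\Lambda_2$ is bounded. So $(c,\ell(c))$ is regular for all large $c$. By continuity, $\Lambda_1$ takes every small positive value along this curve.

For small $a$ we thus have two regular points with image $(a,b)$: one with speed near 7 and one with large speed. Lemma 10 proves part 2.

### Part 3: a disconnected superthreshold set

Put
$$U(z)=V_c(z+\ell_1)-V_c(z)+V_c(z-\ell_2).$$
This function has limits 0 and 1, and solves $cU'+U=K*\mathbf 1_I$ with $I=(-\ell_1,0)\cup(\ell_2,\infty)$. It suffices to arrange that $U>\theta$ on $I$ and $U<\theta$ off $\bar I$.

Start at $c=0$, $\ell_1=\ell_2=\ln3$. Then $U(-z)=1-U(z)$. On $[0,\ln3]$,
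$$U=\tfrac45e^{-2z}-\tfrac4{15}e^{-z}+\tfrac1{10}e^{2z}-\tfrac2{15}e^z .$$
This equals $\frac12$ at both endpoints and has positive second derivative. On $[\ln3,\infty)$, the function $e^{2z}(1-U)=\frac{73}{10}-\frac{14}{15}e^z$ decreases, so $U>\frac12$ for $z>\ln 3$. Thus $U-\frac12$ has exactly three zeros, all simple, and has the required signs.

Let $E(c,\ell_1,\ell_2)=(U(-\ell_1),U(0),U(\ell_2))$. At $c=0$ we have $\partial_cV_c=-K$. Also $45K$ takes the values $63,3,-1$ at $0,\ln3,\ln9$. So at the starting point
$$45\,DE=\begin{pmatrix}-59&4&1\\57&3&-3\\-59&-1&-4\end{pmatrix}.$$
The last two columns are independent, and $(1,-1,1)\cdot45\,DE=(-175,0,0)$. Hence $DE$ is invertible.

So $E=(\theta,\theta,\theta)$ has a branch of solutions for $\theta$ near $\frac12$, with $dc/d\theta=-9/35$ at $\theta=\frac12$. In particular $c>0$ for $\theta<\frac12$ close to $\frac12$.

Along this branch, $U$ and $U'$ vary continuously in the supremum norm on $\mathbb R$. Therefore $U-\theta$ still has exactly three simple zeros. They are $-\ell_1$, $0$ and $\ell_2$, and the signs are as required. ∎
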